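# Cone Construction of Noncompact Spin(7) and $G_2$ CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the product of the $\mathcal N=1$ linear dilaton and an arbitrary unitary $\mathcal N=1$ theory carries the Spin(7) or the $G_2$ algebra of Shatashvili and Vafa. Hermitian Spin(7) currents correspond bijectively to realizations of the deformed $G_2$ algebra in the second factor. Hermitian $G_2$ currents correspond bijectively to realizations of an exact deformation of Odake's SU(3) algebra, whose operator products and unitary central charges we find. For supercosets this settles the two conjectures of Sugiyama and Yamaguchi. Their currents close if and only if one scalar equation holds. This equation can fail, but it has a solution in every model they proposed.

## 1 Introduction

Strings on a manifold of special holonomy have an extended chiral algebra on the worldsheet. Near a conical singularity one expects the radial direction to become a linear dilaton and the base to become a superconformal field theory. In geometry the relation between cone and base is completely understood. Spin(7) structures on the cone correspond to nearly parallel $G_2$ structures on the base, and $G_2$ structures correspond to nearly Kähler structures [2]. One would like an equally complete statement for conformal field theories.

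The chiral algebras were found by Odake [3] and by Shatashvili and Vafa [4], and related to each other in [5]. Following the examples of [6], Sugiyama and Yamaguchi [1] combined the linear dilaton with supercosets whose isotropy lies in $G_2$ or SU(3), and showed that the partition functions vanish. They wrote down candidate Spin(7) and $G_2$ currents, checked closure for $SO(7)/G_2$, and conjectured it in general. Eguchi, Sugawara and Yamaguchi [7] traced the spacetime supersymmetry to a tricritical Ising or a rational U(1) sector of the base. Gepner and Noyvert [8] decoupled a free superfield from the Spin(7) algebra, and Sriharsha [9] argued that with a background charge this leaves an $\mathcal{SW}(\frac32,\frac32,2)$ algebra [10]. The relevant subfamily is the deformed $G_2$ algebra of Fiset and Gaberdiel [11], which was realized on two group manifolds in [12]. Less is known for six-dimensional bases. De la Ossa, Galdeano and Marchetto [13] found an infinitesimal deformation of Odake's algebra and suggested that an exact algebra exists.

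In this paper we construct such an exact algebra (Proposition 3). We then classify all Hermitian Spin(7) and $G_2$ currents of a linear dilaton times a unitary theory, without assuming a coset description, rationality, or an ansatz for the currents (Propositions 4 and 5). We use this to settle both conjectures of [1], and to realize the deformed $G_2$ algebra in every seven-dimensional supercoset with isotropy in $G_2$ (Propositions 6 and 7). Finally we list all background charges at which a $G_2$ model exists (Proposition 8).

## 2 Currents of the extended algebras

We identify fields with states and expand a field of weight $h$ as $Y(z)=\sum Y_nz^{-n-h}$. Products are normally ordered. We write $[A_\lambda B]=\sum_n\lambda^nA_{(n)}B/n!$, where $A_{(n)}B$ is the coefficient of the pole of order $n+1$. The supercurrent obeys $[G_\lambda G]=2T+\frac c3\lambda^2$. The operator $D=G_{-1/2}$ satisfies $DG=2T$, $D^2=\partial$ and

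$$D[A_\lambda B]=[DA_\lambda B]+(-1)^{|A|}[A_\lambda DB].\tag{2.1}$$

A *unitary theory* is a unitary vertex operator superalgebra with a unique vacuum, finite-dimensional weight spaces and a Hermitian supercurrent. Its odd fields are those of half-integer weight. For quasi-primary $Y$ we define $Y^\dagger$ by $(Y^\dagger)_n=(Y_{-n})^\dagger$.

We use two results of Friedan, Qiu and Shenker [14]. At each $c<1$ only finitely many Virasoro highest weights are unitary. A unitary $\mathcal N=1$ algebra with $c<\frac32$ has

$$c=\frac32-\frac{12}{(k+2)(k+4)},\qquad k=0,1,2,\dots,\tag{2.2}$$

and at $c=\frac7{10}$ its Neveu–Schwarz highest weights are $0$ and $\frac1{10}$.

We also use an elementary test. An odd field $\Gamma$ of weight $\frac32$, with $t=\frac12\Gamma_{-1/2}\Gamma$, generates an $\mathcal N=1$ algebra as soon as

$$t_1\Gamma=0,\qquad t_0\Gamma=\tfrac32\Gamma.\tag{2.3}$$

Indeed, the Jacobi identity gives $2\Gamma_{-1/2}t=t_{-1}\Gamma$, and skew-symmetry turns this into $t_{-1}\Gamma=\partial\Gamma$. Applying $\Gamma_{-1/2}$ to $[\Gamma_\lambda t]$ then gives the Virasoro bracket.

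### 2.1 Currents of the Spin(7) CFT algebra

The Spin(7) algebra has $c=12$ and generators $T,G,\tilde X$ and $\tilde M=D\tilde X$. Here $\tilde X/8$ is an Ising stress tensor:

$$[\tilde X_\lambda\tilde X]=\tfrac83\lambda^3+8(\partial+2\lambda)\tilde X.\tag{2.4}$$

> **Proposition 1.** Let $c=12$, and let $\tilde X$ be a field of weight 2 that satisfies (2.4) and acts unitarily. Then $(T,G,\tilde X,\tilde M)$ obey the Spin(7) algebra if and only if
> $$\tilde X_1G=0,\qquad \tilde X_0G=\tfrac12G.\tag{2.5}$$

The conditions are part of the $G\tilde X$ product, so they are necessary. Conversely, they say that $G$ is an Ising primary of weight $\frac1{16}$. By unitarity any such vector $v$ satisfies the null relation

$$\tilde X_{-1}^2v=6\tilde X_{-2}v.\tag{2.6}$$

Put $Y=\tilde X_{-1}G$. Skew-symmetry gives $[G_\lambda\tilde X]=\tilde M+\frac12\lambda G$ with $\tilde M=\frac12\partial G-Y$. The mode algebra and (2.6) give

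$$[\tilde X_\lambda Y]=6\tilde XG+\tfrac{17}2\lambda Y+4\lambda^2G.$$

Since $\tilde XG-G\tilde X=\frac14\partial^2G-\partial\tilde M$, we obtain

$$[\tilde X_\lambda\tilde M]=-\tfrac{15}4(\lambda^2+\lambda\partial)G+8\lambda\tilde M+\tfrac{11}2\partial\tilde M-\tfrac54\partial^2G-6G\tilde X.$$

From $L_1=G_{1/2}^2$ and $2L_2=\{G_{1/2},G_{3/2}\}$ we get $L_1\tilde X=0$ and $L_2\tilde X=2$. Now (2.1) yields $[T_\lambda\tilde M]$ and

$$\begin{aligned}
[G_\lambda\tilde M]&=\tfrac23\lambda^3-\lambda T+(\partial+4\lambda)\tilde X,\\
[\tilde M_\lambda\tilde M]&=-\tfrac83\lambda^4-(\lambda^2+\lambda\partial)(\tfrac{15}2T+16\tilde X)-\tfrac52\partial^2(T+\tilde X)-12T\tilde X+6G\tilde M.
\end{aligned}$$

These are the products of [4]. ∎

### 2.2 Currents of the $G_2$ CFT algebra

The deformed $G_2$ algebra $SV_a$ [11] has $c=\frac{21}2+3a^2$ and generators $T,G,\Phi,X$, $K=D\Phi$ and $M=DX$. We use the conventions of [12, §4.3]. The $G_2$ algebra of [4] is $SV_0$. The pair $(\Phi/i\sqrt{15},-X/5)$ generates the $\mathcal N=1$ tricritical Ising algebra:

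$$[\Phi_\lambda\Phi]=-\tfrac72\lambda^2+6X,\qquad [X_\lambda\Phi]=-5(\partial+\tfrac32\lambda)\Phi.\tag{2.7}$$

> **Proposition 2.** Let $c=\frac{21}2+3a^2$, and let $\Phi$ be a field of weight $\frac32$ that satisfies (2.7) and acts unitarily, with $\Phi_r^\dagger=-\Phi_{-r}$. Then the six currents obey $SV_a$ if and only if
> $$\Phi_{3/2}G=a,\qquad\Phi_{1/2}G=0,\qquad X_0G=-\tfrac12G+a\Phi.\tag{2.8}$$

Necessity is again read off from the algebra. The conditions say that $G'=G+\frac a7\Phi$ is a tricritical superprimary of weight $\frac1{10}$. Any such vector $v$ satisfies the null relations

$$X_{-1}\Phi_{-1/2}v=-3\Phi_{-3/2}v,\qquad X_{-1}^2v=-4X_{-2}v.\tag{2.9}$$

Put $K'=\Phi_{-1/2}G'$ and $Y=X_{-1}G'$. Skew-symmetry gives

$$K=K'-\tfrac67aX,\qquad M=-Y-\tfrac12\partial G'+\tfrac5{14}a\,\partial\Phi.$$

The mode algebra and (2.9) give

$$[\Phi_\lambda K']=3Y-3\lambda G',\quad[X_\lambda K']=-3\Phi G'-3\lambda K',\quad[X_\lambda Y]=-4XG'-\tfrac{11}2\lambda Y+\tfrac52\lambda^2G'.$$

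Substituting, and using $\Phi\Phi=3\partial X$, we find

$$\begin{aligned}
[G_\lambda\Phi]&=K+\tfrac a2\lambda^2,\qquad [G_\lambda X]=M+\lambda(a\Phi-\tfrac12G),\\
[\Phi_\lambda K]&=-3M+(\partial+2\lambda)(3a\Phi-\tfrac32G),\\
[X_\lambda K]&=-\tfrac54a\lambda^3+3a(\partial+2\lambda)X-3\lambda K-3\Phi G,\\
[X_\lambda M]&=(\tfrac12\partial-5\lambda)M+\tfrac14(\partial^2-9\lambda\partial-9\lambda^2)G+4XG\\
&\quad+a\left(\tfrac47X\Phi-(\tfrac{27}{14}\partial^2+3\lambda\partial+3\lambda^2)\Phi\right).
\end{aligned}$$

These are the corresponding brackets of $SV_a$. Applying $\Phi_{-1/2}$ to the first relation in (2.9) gives $\Phi K'=2XG'$, that is,

$$4GX-2\Phi K-4\partial M-\partial^2G+a\left(\tfrac97\partial^2\Phi-\tfrac87\Phi X\right)=0.$$

This is the null field by which $SV_a$ is divided. The action of $L_1$ and $L_2$ follows as in section 2.1. Every remaining bracket is obtained from those above by (2.1), in $SV_a$ just as here, so all brackets agree. ∎

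### 2.3 Currents of the deformed SU(3) CFT algebra

Let $\kappa$ be real and consider a unitary theory with $c=9-24\kappa^2$. An *SU(3) structure with torsion $\kappa$* consists of a Hermitian current $J$ with $J_1J=3$, and unit-norm fields $E^\pm=(E^\mp)^\dagger$ of weight $\frac32$ and charge $\pm3$, such that

$$J_1G=0,\qquad(J_0^2-1)G=8\kappa\Sigma,\qquad\Sigma:=E^++E^-.\tag{2.10}$$

Equivalently $G=G^++G^-+\kappa\Sigma$, where $G^\pm$ is $J$-primary of charge $\pm1$.

The fields $E^\pm$ saturate the unitarity bound $h\ge q^2/6$. They are therefore primary, and the vector $\partial E^\pm\mp JE^\pm$ has zero norm and vanishes. On a $J$-primary $v$ of charge $q$ this differential equation integrates to

$$E^\pm(z)v=z^{\pm q}\exp\Big(\pm\sum_{n>0}\frac{J_{-n}z^n}{n}\Big)v'\tag{2.11}$$

for some $J$-primary $v'$. Hence $[E^\pm_\lambda E^\pm]=[E^\pm_\lambda G^\pm]=0$, $E^\pm G^\pm=0$, and

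$$[E^\pm_\lambda E^\mp]=\tfrac12\lambda^2\pm\lambda J+\tfrac12(J^2\pm\partial J),\qquad[E^\pm_\lambda G^\mp]=K^\pm.\tag{2.12}$$

The last equation defines the $J$-primaries $K^\pm$, of weight 2 and charge $\pm2$.

> **Proposition 3.** The eight currents $T,J,E^\pm,G^\pm,K^\pm$ close. With $s=1-3\kappa^2$ and $U=T-\frac12\kappa^2J^2$, their remaining brackets are $[E^\pm_\lambda K^\pm]=[K^\pm_\lambda K^\pm]=0$ and
> $$\begin{aligned}
> [G^\pm_\lambda G^\pm]&=-2\kappa K^\pm,\\
> [G^\pm_\lambda G^\mp]&=U\pm s(\lambda+\tfrac12\partial)J+\tfrac32s\lambda^2,\\
> [E^\mp_\lambda K^\pm]&=\lambda G^\mp\mp JG^\mp,\\
> [G^\pm_\lambda K^\pm]&=s(\partial+3\lambda)E^\pm,\\
> [G^\mp_\lambda K^\pm]&=\kappa\left(\pm JG^\pm-(\partial+2\lambda)G^\pm\right),\\
> [K^+_\lambda K^-]&=\tfrac s2\lambda^3+s\lambda^2J+\lambda(U+\tfrac s2J^2+s\partial J)+G^-G^++JU+\tfrac s2(J\partial J+\partial^2J).
> \end{aligned}\tag{2.13}$$

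The proof uses unitarity only through (2.11). Since $G_{1/2}J=0$ and $G_{1/2}E^\pm=\mp\kappa J$, the fields $J$ and $E^\pm$ are Virasoro primaries, and so are $G^\pm$ and $K^\pm$. The hypotheses are symmetric under $J\to-J$, $+\leftrightarrow-$, so one sign suffices.

The charge 2 part of $[G_\lambda G]$ is the first line. Its charge 0 part gives

$$[G^+_\lambda G^-]+[G^-_\lambda G^+]=2U+3s\lambda^2.$$

Applying $D$ to $[G_\lambda J]=-J_0G$ gives $[G_\lambda J_0G]=-(\partial+2\lambda)J$. The charge 0 part of this equation is

$$[G^+_\lambda G^-]-[G^-_\lambda G^+]=s(\partial+2\lambda)J,$$

which proves the second line.

Next use the odd derivation $d=E^+_{-1/2}$. It annihilates $E^+,G^+,K^+$, and satisfies

$$dG^-=K^+,\quad dE^-=\tfrac12(J^2+\partial J),\quad dJ=-3E^+,\quad dU=\tfrac s2\partial E^+.$$

Applying $d$ to $[E^-_\lambda G^-]=0$ and to $[G^+_\lambda G^-]$ gives the third and fourth lines. Applying $D$ to $[G_\lambda E^+]$ gives

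$$\big[G_\lambda\big(K^++\tfrac\kappa2(J^2-\partial J)\big)\big]=(\partial+3\lambda)E^+-\kappa\lambda J_0G.$$

Its charge 1 part is the fifth line, because $[G^+_\lambda(J^2-\partial J)]=-2JG^++2(\partial+\lambda)G^+$. Applying $d$ to the fifth line gives $[K^+_\lambda K^+]=-3\kappa E^+G^+=0$. Finally $dK^-=JG^+$, so

$$[K^+_\lambda K^-]=d[G^-_\lambda K^-]+[G^-_\lambda JG^+],$$

and Wick's rule gives the last line. ∎

At $\kappa=0$ this is Odake's $c=9$ algebra. For $\kappa\ne0$ the first line of (2.13) breaks $\mathcal N=2$ supersymmetry to $\mathcal N=1$. Removing the boson of $J$ from $G^\pm$ leaves fields of weight $\frac43$ with $\mathbb Z_3$ fusion rules. These are the parafermions of Fateev and Zamolodchikov [15], at central charge $c-1$.

## 3 Linear dilaton models

Put $j=i\partial\phi$, and let $\psi$ be the Liouville fermion, with stress tensor $T_\psi=-\frac12\psi\partial\psi$. The linear dilaton $\mathbb R_\phi$ has

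$$T_L=\tfrac12j^2+\tfrac{iQ}2\partial j+T_\psi,\qquad G_L=\psi j+iQ\partial\psi,\qquad c_L=\tfrac32+3Q^2,$$

with $Q$ real. We couple it to a unitary theory $\mathcal A$. The continuous spectrum consists of the modules built on states $|p\rangle$ with $j_0=p+\frac{iQ}2$, $p\in\mathbb R$. The currents $T$ and $G$ are Hermitian on these modules.

We call Spin(7) or $G_2$ currents of $\mathbb R_\phi\times\mathcal A$ *Hermitian* if $\tilde X_n^\dagger=\tilde X_{-n}$, respectively $\Phi_r^\dagger=-\Phi_{-r}$, on all these modules. In other words, the continuous spectrum is unitary under the extended algebra. The currents $T$ and $G$ are always those of the product theory.

> **Lemma 1.** Hermitian currents $\tilde X$ and $\Phi$ do not contain the boson $j$.

Let $t$ be $\tilde X/8$ or $-X/5$. Write $t=\alpha j^2+\beta\partial j+jY+u$, with $Y$ and $u$ free of $j$. The state $|p\rangle$ is a highest weight vector for $t$, of weight $\alpha j_0^2-\beta j_0$. Since $t$ has central charge less than 1, this polynomial in $p$ takes only finitely many values. So $\alpha=\beta=0$ and the weight is zero.

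It follows that $t_{-1}|p\rangle=j_0Y_{-1}|p\rangle$ has zero norm, so $Y=0$. Likewise write $\Phi=j\chi+\Phi'$, with $\chi$ and $\Phi'$ free of $j$. Then $\Phi_{-1/2}|p\rangle=j_0\chi_{-1/2}|p\rangle$ has zero norm, so $\chi=0$. ∎

Consequently the conditions (2.5), or (2.8) with $a=0$, hold for $G$ if and only if they hold separately for $\psi$ and for

$$R=iQ\partial\psi+G_{\mathcal A}.$$

### 3.1 Spin(7) models

Criticality requires $c_{\mathcal A}=\frac{21}2-3Q^2$.

> **Proposition 4.** Hermitian Spin(7) currents of $\mathbb R_\phi\times\mathcal A$ correspond bijectively to realizations of $SV_a$ in $\mathcal A$ that extend $(T_{\mathcal A},G_{\mathcal A})$, with $a=-iQ$ and $\Phi^\dagger=-\Phi$. The correspondence is
> $$\tilde X=T_\psi-X+\psi\Phi.\tag{3.1}$$

Suppose Hermitian Spin(7) currents are given. By Lemma 1,

$$\tilde X=\gamma T_\psi+\partial\psi\,\chi+\psi\Phi-X,$$

where $\chi,\Phi,X\in\mathcal A$ have weights $\frac12,\frac32,2$. We have $\tilde X_0\psi=\frac\gamma2\psi+\chi$, so $\gamma=1$ and $\chi=0$. Thus $\tilde X$ has the form (3.1). Since it is quasi-primary and Hermitian, $X$ and $\Phi$ are quasi-primary, with $X^\dagger=X$ and $\Phi^\dagger=-\Phi$.

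Now $\psi$ has Ising weight $\frac1{16}$, so it satisfies (2.6). From $\tilde X_{-1}\psi=\partial\psi-\Phi$ we compute

$$\begin{aligned}
\tilde X_{-1}^2\psi&=(1-\tfrac12\Phi_{3/2}\Phi)\,\partial^2\psi-\psi\,\Phi_{-1/2}\Phi+X_{-1}\Phi-\partial\Phi,\\
6\tilde X_{-2}\psi&=\tfrac92\partial^2\psi-6\psi X-6\partial\Phi.
\end{aligned}$$

Therefore

$$\Phi_{3/2}\Phi=-7,\qquad\Phi_{-1/2}\Phi=6X,\qquad X_{-1}\Phi=-5\partial\Phi.$$

Acting twice with $L_1$ on the last equation gives $X_0\Phi=-\frac{15}2\Phi$ and $X_1\Phi=0$. So $\mathcal A$ contains the tricritical algebra (2.7).

Conversely, assume (2.7) in $\mathcal A$ and define $\tilde X$ by (3.1). Then $(\psi\Phi)_0(\psi\Phi)=14T_\psi-6X$. This gives $\tilde X_0\tilde X=16\tilde X$, and we also have $\tilde X_2\tilde X=\frac14+\frac{35}4+7=16$. By skew-symmetry these two equations imply (2.4). The fermion $\psi$ satisfies (2.5).

In either direction it remains to examine $R$:

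$$\begin{aligned}
\tilde X_1R&=(iQ+\Phi_{3/2}G_{\mathcal A})\psi-X_1G_{\mathcal A},\\
\tilde X_0R&=(\tfrac32iQ+\Phi_{3/2}G_{\mathcal A})\partial\psi+\psi\,\Phi_{1/2}G_{\mathcal A}-X_0G_{\mathcal A}-iQ\Phi.
\end{aligned}$$

Since $3X_1=\Phi_{1/2}^2$, the vector $R$ satisfies (2.5) exactly when $G_{\mathcal A}$ satisfies (2.8) with $a=-iQ$. Propositions 1 and 2 complete the proof. ∎

This proves the correspondence proposed in [9], and shows that there are no other Hermitian currents.

### 3.2 $G_2$ models

We now call the unitary factor $\mathcal B$. Criticality requires $c_{\mathcal B}=9-3Q^2$.

> **Proposition 5.** Hermitian $G_2$ currents of $\mathbb R_\phi\times\mathcal B$ correspond bijectively to SU(3) structures of $\mathcal B$ with torsion $\kappa=Q/\sqrt8$. The correspondence is
> $$\Phi=i\psi J+\sqrt2\,(E^+-E^-).\tag{3.2}$$

Suppose Hermitian $G_2$ currents are given. By Lemma 1, $\Phi=\beta\partial\psi+i\psi J+\Omega$ with $J,\Omega\in\mathcal B$. Weight one fields of a unitary theory are primary, so $L_1\Phi=0$ forces $\beta=0$ and $L_1\Omega=0$. Hermiticity gives $J^\dagger=J$ and $\Omega^\dagger=-\Omega$. With $\ell=J_1J$ and $\chi=J_1\Omega$,

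$$6X=\Phi_{-1/2}\Phi=-2\ell T_\psi-J^2+\Omega_{-1/2}\Omega+2i\psi J_0\Omega+i(\partial\psi\,\chi-\psi\,\partial\chi).$$

Hence $6X_0\psi=-\ell\psi+i\chi$. The condition $X_0\psi=-\frac12\psi$ gives $\ell=3$ and $\chi=0$. Then $\Phi_{3/2}\Phi=-7$ gives $\Omega_{3/2}\Omega=-4$.

Since $\psi$ is a superprimary of weight $\frac1{10}$, it satisfies (2.9). We have

$$\Phi_{-1/2}\psi=iJ,\qquad\Phi_{-3/2}\psi=i\partial J-\psi\Omega.$$

The terms linear in $\psi$ in the first null relation are $\frac13\psi J_0^2\Omega=3\psi\Omega$. So $\Omega$ has charges $\pm3$ only. We can write $\Omega=\sqrt2(E^+-E^-)$ with $E^\pm=(E^\mp)^\dagger$ of unit norm. This is (3.2), and by (2.12)

$$X=-T_\psi-\tfrac12J^2+i\sqrt2\,\psi\Sigma.\tag{3.3}$$

Conversely, given such $J$ and $E^\pm$, define $\Phi$ by (3.2). Then (3.3) holds, $X_1\Phi=0$, and

$$X_0(i\psi J)=-\tfrac72i\psi J-3\Omega,\qquad X_0\Omega=-4i\psi J-\tfrac92\Omega.$$

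Thus $X_0\Phi=-\frac{15}2\Phi$, and (2.7) follows from (2.3). The fermion $\psi$ satisfies (2.8) with $a=0$.

For $R=iQ\partial\psi+G_{\mathcal B}$ we compute

$$\begin{aligned}
\Phi_{3/2}R&=\Omega_{3/2}G_{\mathcal B},\qquad\Phi_{1/2}R=i\psi J_1G_{\mathcal B}+\Omega_{1/2}G_{\mathcal B}-QJ,\\
X_0R&=\left(i\sqrt2\,\Sigma_{3/2}G_{\mathcal B}-\tfrac32iQ\right)\partial\psi+i\sqrt2\,\psi\,\Sigma_{1/2}G_{\mathcal B}+\sqrt2\,Q\Sigma-\tfrac12(J^2)_0G_{\mathcal B}.
\end{aligned}$$

If $R$ satisfies (2.8) with $a=0$, the $\psi$ term of $\Phi_{1/2}R$ gives $J_1G_{\mathcal B}=0$. The part of $X_0R$ in $\mathcal B$ then gives $(J_0^2-1)G_{\mathcal B}=2\sqrt2\,Q\Sigma$. This is (2.10) with $\kappa=Q/\sqrt8$.

If instead (2.10) holds with this $\kappa$, then (2.12) gives

$$\Omega_{3/2}G_{\mathcal B}=0,\quad\Omega_{1/2}G_{\mathcal B}=QJ,\quad\Sigma_{3/2}G_{\mathcal B}=Q/\sqrt2,\quad\Sigma_{1/2}G_{\mathcal B}=0.$$

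So $R$ satisfies (2.8) with $a=0$, and Proposition 2 applies. ∎

For $Q=0$, formulas (3.1) and (3.2) are the known constructions for a product with a circle [5]. For $Q\neq0$, the algebra (2.13) takes the place of the nearly Kähler base in Bär's theorem.

## 4 Coset models

Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be a compact Lie algebra with a subalgebra $\mathfrak h$, and let $n=\dim\mathfrak m$. Indices $\mu,\nu,\dots$ refer to $\mathfrak m$, and $\alpha$ to $\mathfrak h$. We absorb the supersymmetric levels into the metric, so that our structure constants are $\sqrt{2/k}$ times those of [1]. Different factors of $\mathfrak g$ may have different levels.

We identify a three-form $f$ with the field $\frac16f_{\mu\nu\rho}\psi^\mu\psi^\nu\psi^\rho$, and put $\langle f,f'\rangle=\frac16f_{\mu\nu\rho}f'_{\mu\nu\rho}$. Let $f$ be the form given by the structure constants, and let $I^\mu$ be the affine currents. The supercoset [16] is a unitary theory with supercurrent

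$$G_{\rm coset}=\psi^\mu I^\mu-if.\tag{4.1}$$

Its central charge is $\frac32n-3Q^2$, where

$$Q^2=\tfrac16f_{\mu\nu\rho}f_{\mu\nu\rho}+\tfrac12f_{\alpha\mu\nu}f_{\alpha\mu\nu}.\tag{4.2}$$

For both $n=7$ and $n=6$, this $Q$ is the critical background charge.

### 4.1 Spin(7) models

Let $n=7$. A *$G_2$ form* is a three-form equal to the octonion structure constants in some orthonormal basis. The hypothesis $\hat H_{\rm f}\subset G_2$ of [1] says that $\mathfrak h$ preserves a $G_2$ form $\Phi$.

The associated field $\Phi$ generates the tricritical algebra $SO(7)_1/(G_2)_1$ [4], and hence belongs to the coset. The current $\tilde X$ proposed in [1] is (3.1) for this $\Phi$. Here and below the orientation is the one for which the Hodge duals in [1] reproduce $X=\frac16\Phi_{-1/2}\Phi$.

> **Lemma 2.** Every invariant $G_2$ form satisfies $|\langle\Phi,f\rangle|\le|Q|$, and equality implies $f\wedge\Phi=0$. If there is an invariant $G_2$ form, there is one with $\langle\Phi,f\rangle=-Q$.

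Take imaginary Hermitian $8\times8$ matrices with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. Up to the sign $\gamma_\mu\to-\gamma_\mu$, the $G_2$ forms are $\Phi_{\mu\nu\rho}=i\eta^T\gamma_{\mu\nu\rho}\eta$ for real unit spinors $\eta$. Such a form is invariant exactly when $\eta$ is annihilated by all $\sigma_\alpha=\frac14f_{\alpha\mu\nu}\gamma_{\mu\nu}$ [17].

The real symmetric matrix $\mathcal D=\frac i6f_{\mu\nu\rho}\gamma_{\mu\nu\rho}$ commutes with the $\sigma_\alpha$, and $\langle\Phi,f\rangle=\eta^T\mathcal D\eta$. The Clifford relations give

$$\begin{aligned}
\mathcal D^2&=\tfrac16f_{\mu\nu\rho}f_{\mu\nu\rho}-\tfrac14f_{\tau\mu\nu}f_{\tau\rho\sigma}\gamma_{\mu\nu\rho\sigma},\\
4\sigma_\alpha\sigma_\alpha&=-\tfrac12f_{\alpha\mu\nu}f_{\alpha\mu\nu}+\tfrac14f_{\alpha\mu\nu}f_{\alpha\rho\sigma}\gamma_{\mu\nu\rho\sigma}.
\end{aligned}$$

The two quartic terms are equal by the Jacobi identity, so

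$$\mathcal D^2=Q^2+4\sigma_\alpha\sigma_\alpha.$$

This is the algebraic part of Kostant's formula for the square of the cubic Dirac operator [18, 19].

On invariant spinors $\mathcal D^2=Q^2$. The inequality follows, and equality means that $\eta$ is an eigenvector. An invariant real eigenvector exists, and the sign of $\gamma_\mu$ can be chosen so that its eigenvalue is $-Q$.

Under $G_2$ we have $\Lambda^3=\mathbf1\oplus\mathbf7\oplus\mathbf{27}$. The map $f\mapsto\mathcal D\eta$ from $\Lambda^3$ to $\mathbb R^8=\mathbf1\oplus\mathbf7$ is equivariant. It is onto, because three-forms act as all traceless symmetric matrices. So if $\eta$ is an eigenvector, $f$ has no $\mathbf7$ component. This is equivalent to $f\wedge\Phi=0$ [20]. ∎

> **Proposition 6.** The currents of [1] obey the Spin(7) algebra if and only if
> $$\tfrac16\Phi_{\mu\nu\rho}f_{\mu\nu\rho}=-Q.\tag{4.3}$$
> Every model with $\hat H_{\rm f}\subset G_2$ has an invariant $\Phi$ satisfying (4.3). The coset itself then contains $SV_a$ with $a=-iQ$.

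From (4.1), $\Phi_{3/2}G_{\rm coset}=i\langle\Phi,f\rangle$. By Proposition 4, equation (4.3) is therefore necessary.

If (4.3) holds, Lemma 2 gives $f=-\frac Q7\Phi+f_{27}$. With $a=-iQ$,

$$G_{\rm coset}+\tfrac a7\Phi=\psi^\mu I^\mu-if_{27}.$$

We claim that $\psi^\mu$ and $f_{27}$ are tricritical superprimaries of weight $\frac1{10}$. The tricritical modes commute with $G_2$. The fermionic states of weight $0$ form a $\mathbf 1$, and those of weight $1$ form $\mathbf7\oplus\mathbf{14}$. By Schur's lemma, $\Phi_{1/2}$ and $\Phi_{3/2}$ annihilate $\psi^\mu$ and $f_{27}$, and $X_0$ acts on each by a scalar.

Their tricritical weight is thus $0$ or $\frac1{10}$. It cannot be $0$, since their total weight is a half-integer while the weights of $(G_2)_1$ lie in $\mathbb Z$ or $\frac25+\mathbb Z$. This proves the claim, and with it (2.8). Propositions 2 and 4 give closure, and Lemma 2 gives existence. ∎

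Equation (4.3) does not follow from $\hat H_{\rm f}\subset G_2$ alone. For $\mathfrak g=su(2)\oplus u(1)^4$ and $\mathfrak h=0$, every $G_2$ form is invariant. But (4.3) holds only when $su(2)$ is a suitably oriented associative three-plane. The conjecture of [1] is thus false for an arbitrary choice of $\Phi$, and true in every model for the choice (4.3). For $SO(7)/G_2$ the invariant forms are $\pm\Phi$, and exactly one of them works.

### 4.2 $G_2$ models

Let $n=6$. The hypothesis $\hat H_{\rm f}\subset SU(3)$ says that $\mathfrak h$ preserves a $G_2$ form $A+H\wedge e^7$ on $\mathfrak m\oplus\mathbb R$. The current $\Phi$ of [1] is (3.2), with

$$J=-\tfrac i2H_{\mu\nu}\psi^\mu\psi^\nu,\qquad\sqrt2(E^+-E^-)=A.$$

These fields commute with $SU(3)_1$, so they belong to the coset. By (3.3), the Hodge dual that appears in the current $X$ of [1] is

$$*A=-i\sqrt2\,\Sigma=-\tfrac i3J_0A.$$

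> **Proposition 7.** The currents of [1] obey the $G_2$ algebra if and only if
> $$\tfrac16(*A)_{\mu\nu\rho}f_{\mu\nu\rho}=-Q.\tag{4.4}$$
> Every model with $\hat H_{\rm f}\subset SU(3)$ has an invariant pair $(A,H)$ satisfying (4.4). The coset itself then contains the algebra (2.13) with $\kappa=Q/\sqrt8$.

By Proposition 5 we must test (2.10). The term $\psi^\mu I^\mu$ is a sum of $J$-primaries of charge $\pm1$. Next, $J_1f$ is proportional to $H_{\mu\nu}f_{\mu\nu\rho}\psi^\rho$, which vanishes exactly when $f\wedge H=0$. The part of $f$ of charge $\pm3$ is

$$\tfrac14\big(\langle A,f\rangle A+\langle *A,f\rangle\,{*A}\big),$$

while $\kappa\Sigma=\frac{iQ}4\,{*A}$. Hence (2.10) is equivalent to

$$f\wedge H=0,\qquad\langle A,f\rangle=0,\qquad\langle*A,f\rangle=-Q.\tag{4.5}$$

In particular (4.4) is necessary.

The rotation generated by $J_0$ commutes with $\mathfrak h$, fixes $H$, and turns $A$ into $*A$. So $\Phi'=*A+H\wedge e^7$ is also an invariant $G_2$ form. Apply Lemma 2 to $\mathfrak g\oplus u(1)$, which has the same $f$ and $Q$. If (4.4) holds, then $\langle\Phi',f\rangle=-Q$, and so $f\wedge\Phi'=0$. The two components of this equation are $f\wedge H=0$ and $f\wedge*A=0$. These are the first two conditions in (4.5).

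For existence, take $\Phi'$ from Lemma 2 and rotate it back to obtain $A$. ∎

When $Q\ne0$, condition (4.4) fixes the phase of the holomorphic three-form. For $G_2/SU(3)$ and a given $H$, there is a circle of invariant forms $A$, and the currents close at exactly one point of it.

## 5 Background charges of $G_2$ models

We now ask which values of $Q$ are possible when $\mathcal B$ ranges over all unitary theories.

> **Proposition 8.** There is a unitary $\mathcal B$ such that $\mathbb R_\phi\times\mathcal B$ has Hermitian $G_2$ currents if and only if
> $$Q^2\le2\qquad\text{or}\qquad Q^2=2+\frac8{(k+2)(k+6)},\quad k=0,1,2,\dots.\tag{5.1}$$
> Equivalently, the algebra (2.13) has a unitary realization exactly for $3\le c\le9$ and for $c=3-24/((k+2)(k+6))$.

### 5.1 Discrete series

By Proposition 5, we need to find the possible torsions $\kappa=Q/\sqrt8$. The squared norm of $G^\pm$ is $3s$, so $\kappa^2\le\frac13$. If $\kappa^2>\frac14$, we can therefore write

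$$\kappa^2=\frac14+\frac1{(k+2)(k+6)}$$

with real $k\ge0$. Following the method of [8, 10], we look for a small $\mathcal N=1$ subalgebra.

Put $G^{\rm e}=G^++G^-$ and $K^{\rm e}=K^++K^-$. For real $x$ and $w$ let

$$\Gamma=xG^{\rm e}+y\Sigma,\qquad y=w+\kappa x.$$

By (2.12) and (2.13),

$$t=\tfrac12\Gamma_{-1/2}\Gamma=x^2U+\tfrac12y^2J^2+xwK^{\rm e}.$$

The same equations give $K^{\rm e}_0G^{\rm e}=3s\Sigma-2\kappa G^{\rm e}$, $K^{\rm e}_0\Sigma=G^{\rm e}$ and $t_1\Gamma=0$. If $x^2+w^2=1$, we find

$$t_0\Gamma=\tfrac32\Gamma+3w(1+4\kappa xw)\Sigma.$$

Choose

$$x^2=\frac{k+6}{2(k+4)},\qquad w^2=\frac{k+2}{2(k+4)},$$

with signs such that $4\kappa xw=-1$. By (2.3), $\Gamma$ is then a Hermitian supercurrent. Its central charge is

$$9sx^2+3y^2=\frac32-6x^2(4\kappa^2-1)=\frac32-\frac{12}{(k+2)(k+4)}.$$

By (2.2), $k$ is an integer. This proves that (5.1) is necessary.

For the converse, take $\mathfrak g=su(2)^3$ at bosonic levels $(k,0,0)$, with $\mathfrak h$ the diagonal $su(2)$. The isotropy is $so(3)\subset su(3)$, and the central charge is $3-24/((k+2)(k+6))$. Proposition 7 therefore realizes every discrete value.

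### 5.2 Continuous series

Let $\kappa=\frac12\sin\theta$. Take a second linear dilaton $(j',\psi^1)$ with background charge $Q'=\sqrt2\cos\theta$, a fermion $\psi^2$, and $SU(2)_1$ currents $S^3,S^\pm$. With $\psi^\pm=(\psi^1\pm i\psi^2)/\sqrt2$, set

$$\begin{aligned}
G&=\psi^1j'+iQ'\partial\psi^1+\psi^2\Big(\sqrt2\cos\theta\,S^3+\tfrac i{\sqrt2}\sin\theta\,(S^+-S^-)\Big),\\
J&=\psi^+\psi^-+2S^3,\qquad E^\pm=\psi^\pm S^\pm.
\end{aligned}$$

The current multiplying $\psi^2$ has unit norm, so $G$ is a supercurrent with $c=3+3Q'^2=9-24\kappa^2$. We have

$$J_1G=(\sqrt2\cos\theta-Q')\psi^2=0.$$

The part of $G$ of charge $\pm3$ is $\kappa\Sigma$, and the rest has charge $\pm1$. Since (2.11) also holds, the currents generate an algebra $W$ with the brackets (2.13).

It remains to show that $W$ is unitary, despite the imaginary background charge term in $T$. A similar difficulty for the $W_3$ algebra was overcome in [21]. Here reflection positivity gives a short argument.

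The ambient algebra $V$ is unitary for the stress tensor $T^0=T-\frac{iQ'}2\partial j'$. The tensors $T$ and $T^0$ have the same $L_0$ and $L_{-1}$ on $V$. Define an antilinear map by $v^*=v^\dagger$ on $T^0$-quasi-primaries and $(\partial v)^*=-\partial v^*$. Up to phases depending on the weight, this is the PCT automorphism of $V$, and $(v_n)^\dagger=(e^{L^0_1}v^*)_{-n}$. Summing over $n$ gives

$$\langle0|v^*(1)\,u(0)|0\rangle=\big(e^{L_1^0}v,e^{L_1^0}u\big)_V.\tag{5.2}$$

The map $*$ fixes $T$, $G$ and $J$, and exchanges $E^\pm$. It therefore preserves $W$.

The weight one subspace of $W$ is spanned by the primary $J$. By [22], a conformal vertex algebra with an antilinear involution fixing $T$, whose weight one states are annihilated by $L_1$, has a normalized invariant Hermitian form. For this form on $W$, equation (5.2) holds with $L_1$ in place of $L_1^0$. The left side of (5.2) does not depend on the stress tensor, so

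$$\big(e^{L_1}v,e^{L_1}u\big)_W=\big(e^{L_1^0}v,e^{L_1^0}u\big)_V.$$

Both exponentials are invertible. Hence the form on $W$ is positive definite, and we may take $\mathcal B=W$. This realizes every $Q^2\le2$. ∎

After subtracting 1 from $c$, the discrete series is that of [15]. The continuous series is the range in which the Kac determinant of the parafermion algebra shows no obstruction to unitarity [23].

As a check, $G_2/SU(3)$ at bosonic level $\hat k$ has $Q^2=32/(3(\hat k+4))$. The levels $\hat k=0$ and $\hat k=1$ give the members $k=0$ and $k=4$ of (5.1). All higher levels have $Q^2<2$.

## 6 Conclusion

We have obtained a worldsheet counterpart of Bär's theorem for the two exceptional holonomies. A linear dilaton times a unitary theory has Hermitian Spin(7) currents exactly when that theory carries the deformed $G_2$ algebra. It has Hermitian $G_2$ currents exactly when the theory carries the deformed SU(3) algebra (2.13). In both cases the background charge is the deformation parameter, and the extended currents are determined by those of the base.

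For the coset models of Sugiyama and Yamaguchi, closure reduces to the scalar equations (4.3) and (4.4), which can always be solved. Every model for which they found a vanishing partition function therefore has the expected extended algebra.

Our results concern chiral algebras in the absence of a Liouville potential. We have not constructed modular invariant theories for generic points of the continuous series, and we have not compared (2.13) term by term with the first-order products of [13]. It would be interesting to determine which of these currents survive the interactions that resolve the tip of the cone.
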